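\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\lcm}{\ensuremath{\lambda^-_{\mathcal C}}}
\newcommand{\cas}[2]{\{\!|#1|\!\}\cdot #2}
\newcommand{\dai}{\maltese}
\newcommand{\co}[1]{\mathtt{#1}}
\newcommand{\tco}[1]{\mathbf{#1}}
\newcommand{\rul}[1]{\textnormal{\textsc{#1}}}
\newcommand{\st}[3]{\langle #1,\,#2,\,#3\rangle}
\newcommand{\cost}[1]{\|#1\|}
\newcommand{\cons}{\mathbin{::}}
\newcommand{\step}{\rightsquigarrow}
\newcommand{\sub}{\preccurlyeq}
\newcommand{\clo}[1]{\overline{#1}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\rl}[3]{{\scriptstyle\mathbf{#1}}\;\dfrac{#2}{#3}}
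\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\fv}{FV}
\DeclareMathOperator{\tv}{TV}

\title{Perfect Normalisation of Typed Lambda-Calculus\\
with Constructors by Counting Machine Steps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Petit's theorem that, in the lambda-calculus with
constructors without case composition, terms typable with second-order,
union and intersection types are strongly normalising and never produce a
match failure. We run terms on a machine with two stacks, and weight its
transitions so that every reduction rule strictly lowers the cost of a run.
Types are then interpreted by sets of terms closed under the observational
equivalence of the machine.
\end{abstract}

\section*{Introduction}

In the lambda-calculus with constructors of Arbiser, Miquel and
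R\'ios~\cite{AMR}, a case construct only recognises constants. It reaches
the constructor at the head of a data structure by commuting with
applications and abstractions:
\[
  \cas{\theta}{(tu)}\ \to\ (\cas{\theta}{t})\,u
  \qquad\qquad
  \cas{\theta}{\lambda x.t}\ \to\ \lambda x.\cas{\theta}{t}.
\]
Petit~\cite{Petit11} equipped this calculus with a Curry-style polymorphic
type system. Her main theorem concerns the calculus \lcm, in which the rule
composing two case constructs is omitted. It says that typable terms are
\emph{perfectly normalising}: all their reductions terminate, and none of
them meets a match failure.

Her proof adapts Girard's candidates~\cite{GLT}, and most of its length is
due to commutations and unions. It develops normal forms for the commutation
rules, adds a fourth closure condition to the usual three, and studies an
inductive closure operator. Stability under union is obtained through
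principal reducts and a characterisation of candidates by their values.
Application types and case bindings each require further inductions on
reductions.

The proof given here needs none of these steps. We evaluate terms on a
machine that keeps arguments and case bindings on separate stacks, so that
it cannot tell the two sides of the first rule above apart. The machine also
tests, by a run of its own, everything that it pushes. Call a term
\emph{safe} when its run and all these tests succeed. The argument then has
two independent halves.
\begin{itemize}
\item \emph{Safe terms are perfectly normalising.} Each transition is charged
  one plus the height of the case stack. With this weight all eight rules,
  commutations included, strictly decrease the total cost. This is one
  induction on an integer, and it is the only place where the proof analyses
  reduction.
\item \emph{Typable terms are safe.} A candidate is just a set of safe terms
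  that contains the Daimon and is closed under equality of results on the
  machine. Such sets are evidently stable under union and intersection, and
  each typing rule is checked by a short chain of equivalences.
\end{itemize}
We treat the whole type system, open terms and all the rules of \lcm, and we
use no result of~\cite{AMR,Petit11}. The two-stack machine and the idea of
testing pushed terms have precedents~\cite{Petit12,Heijltjes}, which are
discussed in the conclusion.

\paragraph*{Outline:}
Parts~\ref{sec:lc} and~\ref{sec:types} recall the calculus and its types.
Part~\ref{sec:machine} introduces the machine and proves the first half.
Part~\ref{sec:cand} defines the candidates, and Part~\ref{sec:model} proves
the second half and the theorem.

\section{The lambda-calculus with constructors}
\label{sec:lc}

\subsection{Terms and reduction}

Terms and case bindings are built from variables $x,y,\dots$ and
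constructors $\co c,\co d,\dots$:
\[
  s,t,u,v\ ::=\ x\mid \lambda x.t\mid tu\mid \co c\mid\cas{\theta}{t}\mid\dai
  \qquad\qquad
  \theta\ ::=\ \{\co c_1\mapsto u_1;\dots;\co c_n\mapsto u_n\},
\]
where $n\ge0$ and the $\co c_i$ are distinct. The constant $\dai$ is the
\emph{Daimon}. The $u_i$ are the \emph{branches} of~$\theta$, and
$\theta_{\co c}$ is the branch attached to $\co c\in\dom\theta$. Terms are
taken up to renaming of bound variables, and substitution avoids capture. A
\emph{data structure} is a term $\co c\,u_1\dots u_k$ with $k\geq0$. The
reduction $\to$ of \lcm\ applies the rules of Fig.~\ref{fig:rules} anywhere
in a term, branches included.

\begin{figure}[ht]
\[
\begin{array}{lrcll}
  \rul{AppLam}   & (\lambda x.t)\,u &\to& t[x:=u]\\
  \rul{AppDai}   & \dai\,u &\to& \dai\\
  \rul{LamApp}   & \lambda x.tx &\to& t & (x\notin\fv(t))\\
  \rul{LamDai}   & \lambda x.\dai &\to& \dai\\
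  \rul{CaseCons} & \cas{\theta}{\co c} &\to& \theta_{\co c}
                 & (\co c\in\dom\theta)\\
  \rul{CaseDai}  & \cas{\theta}{\dai} &\to& \dai\\
  \rul{CaseApp}  & \cas{\theta}{(tu)} &\to& (\cas{\theta}{t})\,u\\
  \rul{CaseLam}  & \cas{\theta}{\lambda x.t} &\to& \lambda x.\cas{\theta}{t}
                 & (x\notin\fv(\theta))
\end{array}
\]
\caption{The rules of \lcm.}
\label{fig:rules}
\end{figure}

\subsection{Perfect normalisation as termination}

A \emph{match failure} is a term $\cas{\theta}{\co c}$ with
$\co c\notin\dom\theta$. A term is \emph{perfectly normalising} if it has no
infinite reduction, and none of its reducts (itself included) has a match
failure as a sub-term.

To handle both requirements at once we turn failures into loops. Let $\step$
be the contextual closure of the eight rules together with
\[
  \rul{Fail}\qquad \cas{\theta}{\co c}\ \step\ \cas{\theta}{\co c}
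  \qquad(\co c\notin\dom\theta).
\]
A term with no infinite $\step$-sequence is then perfectly normalising. All
nine rules are closed under substitution and may be applied in any context,
so
\begin{align}
  t\step t' &\quad\Longrightarrow\quad t[x:=u]\step t'[x:=u],
  \label{eq:s1}\\
  u\step u' &\quad\Longrightarrow\quad t[x:=u]\step^* t[x:=u'].
  \label{eq:s2}
\end{align}

\section{Type system}
\label{sec:types}

The system of~\cite{Petit11} has ordinary type variables $X,Y$, data type
variables $\alpha$, and a type constant $\tco c$ for each constructor
$\co c$. The letter $\nu$ stands for a variable of either kind. Types and
data types are given by
\begin{align*}
  T,U\ &::=\ X\mid\alpha\mid\tco c\mid DT\mid T\to U\mid T\cup U\mid T\cap U
           \mid\forall\nu.T\mid\exists\nu.T,\\
  D,E\ &::=\ \alpha\mid\tco c\mid DT\mid D\cup E\mid D\cap E
           \mid\forall\nu.D\mid\exists\nu.D.
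\end{align*}
We write $\tv(\cdot)$ for the set of free type variables. For a possibly
empty list $\vec U=U_1,\dots,U_k$, we write $\tco c\,\vec U$ for
$(\tco c\,U_1)\dots U_k$ and $\vec U\to T$ for $U_1\to\dots\to U_k\to T$. A
context $\Gamma$ assigns types to finitely many distinct variables. The
typing rules are in Fig.~\ref{fig:typing} and the sub-typing rules in
Fig.~\ref{fig:sub}.

\begin{figure}[p]
\small
\begin{gather*}
  \rl{Init}{(x:T)\in\Gamma}{\Gamma\vdash x:T}\qquad
  \rl{False}{}{\Gamma\vdash\dai:T}\qquad
  \rl{Constr}{}{\Gamma\vdash\co c:\tco c}\\[1.5ex]
  \rl{\to intro}{\Gamma,x:T\vdash t:U}{\Gamma\vdash\lambda x.t:T\to U}\qquad
  \rl{\to elim}{\Gamma\vdash t:T\to U\quad\Gamma\vdash u:T}
     {\Gamma\vdash tu:U}\\[1.5ex]
  \rl{case}{\Gamma\vdash t:\vec U\to T\quad\Gamma\vdash\theta:T\to T'}
     {\Gamma\vdash\cas{\theta}{t}:\vec U\to T'}\\[1.5ex]
  \rl{Cb}{(\Gamma\vdash u_i:\vec U_i\to T_i)_{i=1}^n}
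     {\Gamma\vdash\theta:\tco c_{j}\vec U_{j}\to T_{j}}\ (1\le j\le n)\qquad
  \rl{Cb_\bot}{(\Gamma\vdash u_i:T_i)_{i=1}^n}
     {\Gamma\vdash\theta:(\forall\alpha.\alpha)\to\forall X.X}\\[1.5ex]
  \rl{Univ}{\Gamma\vdash M:T}{\Gamma\vdash M:\forall\nu.T}
     \ (\nu\notin\tv(\Gamma))\qquad
  \rl{Exist}{\Gamma,x:T\vdash M:U}{\Gamma,x:\exists\nu.T\vdash M:U}
     \ (\nu\notin\tv(\Gamma,U))\\[1.5ex]
  \rl{Inter}{\Gamma\vdash M:T\quad\Gamma\vdash M:U}{\Gamma\vdash M:T\cap U}
  \qquad
  \rl{Union}{\Gamma,x:T_1\vdash M:U\quad\Gamma,x:T_2\vdash M:U}
     {\Gamma,x:T_1\cup T_2\vdash M:U}\\[1.5ex]
  \rl{Subs}{\Gamma\vdash M:T\quad T\sub U}{\Gamma\vdash M:U}
\end{gather*}
\caption{Typing. Here $M$ is a term or a case binding, and in $\mathbf{Cb}$
and $\mathbf{Cb}_\bot$ the binding $\theta$ is
$\{\co c_1\mapsto u_1;\dots;\co c_n\mapsto u_n\}$.}
\label{fig:typing}
\end{figure}

\begin{figure}[p]
\small
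\noindent\textbf{Order, connectives and quantifiers}
\begin{gather*}
  T\sub T\qquad
  \frac{T\sub T_0\quad T_0\sub T'}{T\sub T'}\qquad
  U_j\sub U_1\cup U_2\qquad
  U_1\cap U_2\sub U_j\qquad(j=1,2)\\[1ex]
  \frac{T_1\sub U\quad T_2\sub U}{T_1\cup T_2\sub U}\qquad
  \frac{T\sub U_1\quad T\sub U_2}{T\sub U_1\cap U_2}\qquad
  \forall\nu.T\sub T\{\nu\leftarrow V\}\qquad
  T\{\nu\leftarrow V\}\sub\exists\nu.T\\[1ex]
  \frac{T\sub U}{T\sub\forall\nu.U}\qquad
  \frac{U\sub T}{\exists\nu.U\sub T}\qquad(\nu\notin\tv(T))\\[1ex]
  \forall\nu.(T\cup U)\sub(\forall\nu.T)\cup U\qquad
  (\exists\nu.T)\cap U\sub\exists\nu.(T\cap U)\qquad(\nu\notin\tv(U))
\end{gather*}
\textbf{Arrow}
\begin{gather*}
  \frac{T'\sub T\quad U\sub U'}{T\to U\sub T'\to U'}\\[1ex]
  \textstyle
  \bigcap_i(T_i\to U_i)\sub(\bigcap_iT_i)\to(\bigcap_iU_i)\qquad
  \forall\nu.(T\to U)\sub(\forall\nu.T)\to(\forall\nu.U)\\[1ex]
  \textstyle
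  \bigcap_i(T_i\to U_i)\sub(\bigcup_iT_i)\to(\bigcup_iU_i)\qquad
  \forall\nu.(T\to U)\sub(\exists\nu.T)\to(\exists\nu.U)
\end{gather*}
\textbf{Application}
\begin{align*}
  &\text{(a)}&& D\sub T\to DT\\
  &\text{(b)}&& DT\sub D'T'\quad\text{if }D\sub D'\text{ and }T\sub T'\\
  &&&\textstyle D(\bigcup_iT_i)\sub\bigcup_i(DT_i)\qquad
     D(\exists\nu.T)\sub\exists\nu.(DT)\quad(\nu\notin\tv(D))\\
  &&&\textstyle(\bigcup_iD_i)T\sub\bigcup_i(D_iT)\qquad
     (\exists\nu.D)T\sub\exists\nu.(DT)\quad(\nu\notin\tv(T))\\
  &\text{(c)}&&\textstyle\bigcap_i(D_iT_i)\sub(\bigcap_iD_i)(\bigcap_iT_i)
     \qquad\forall\nu.(DT)\sub(\forall\nu.D)(\forall\nu.T)\\
  &\text{(d)}&&\tco c_1\vec T\cap\tco c_2\vec U\sub\forall\alpha.\alpha
     \quad(\co c_1\neq\co c_2)
\end{align*}
\caption{Sub-typing. The index $i$ ranges over a finite non-empty set, and
$V$ must be a data type when $\nu$ is a data type variable.}
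\label{fig:sub}
\end{figure}

\begin{rem}
In~\cite{Petit11} rule $\mathbf{Exist}$ is printed with the sole condition
$\nu\notin\tv(U)$. The usual condition $\nu\notin\tv(\Gamma)$ is used tacitly
in the adequacy proof there, and the theorem is false without it. Indeed, put
$O=\forall Y.Y$. From $y:X\to O,\,x:X\vdash yx:O$ one would derive
$\vdash\lambda yx.yx:(O\to O)\to(\exists X.X)\to O$. Then
$s=(\lambda yx.yx)(\lambda z.z)\,\co c$ would have type $O$, and
$\cas{\emptyset}{s}$ would be typable although it reduces to a match failure.
\end{rem}

\section{A machine with two stacks}
\label{sec:machine}

\subsection{Safety and cost}

A \emph{state} $\st t\Theta\pi$ consists of a \emph{head} term $t$, a finite
list $\Theta$ of case bindings, and an \emph{infinite} sequence $\pi$ of
terms. Thus an abstraction always finds an argument. We write $\varepsilon$
for the empty list, $\cons$ for pushing, and $\dai^\omega$ for the sequence
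$\dai\cons\dai\cons\cdots$. The \emph{initial state} of a term $t$ is
$\st t\varepsilon{\dai^\omega}$. There are four transitions:
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
  \text{State} & \text{Next state} & \text{Tested terms}\\ \hline
  \st{tu}\Theta\pi & \st t\Theta{u\cons\pi} & u\\
  \st{\cas\theta t}\Theta\pi & \st t{\theta\cons\Theta}\pi
     & \text{the branches of }\theta\\
  \st{\lambda x.t}\Theta{u\cons\pi} & \st{t[x:=u]}\Theta\pi & \text{none}\\
  \st{\co c}{\theta\cons\Theta}\pi\quad(\co c\in\dom\theta)
     & \st{\theta_{\co c}}\Theta\pi & \text{none}
\end{array}
\]
The states $\st\dai\Theta\pi$, $\st x\Theta\pi$ and
$\st{\co c}\varepsilon\pi$ are \emph{final}. The only states that are not
final and have no transition are the $\st{\co c}{\theta\cons\Theta}\pi$ with
$\co c\notin\dom\theta$.

\begin{defi}
\emph{Safe} states are defined inductively. A final state is safe. A state
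with a transition is safe if its next state and the initial states of its
tested terms are safe. A term is safe if its initial state is, and a case
binding is safe if its branches are.
\end{defi}

The \emph{weight} of a state $\st t\Theta\pi$ is one plus the length
of~$\Theta$. The \emph{cost} $\cost S$ of a safe state $S$ is the integer
defined by the same induction. It is $0$ if $S$ is final, and otherwise
\begin{equation}\label{eq:cost}
  \cost S\ =\ \text{weight of }S\ +\ \sum_{u\text{ tested}}\cost u
  \ +\ \cost{\text{next state of }S},
\end{equation}
where $\cost u$ is the cost of the initial state of $u$. Unsafe states have
cost $\infty$, so \eqref{eq:cost} holds for every state with a transition. We
write $\cost{t,\Theta,\pi}$ for the cost of $\st t\Theta\pi$, and
$\cost\theta$ for the sum of the costs of the branches of~$\theta$.

\subsection{Reduction lowers the cost}

\begin{lem}\label{lem:descent}
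Let $S=\st t\Theta\pi$ be safe.
\begin{enumerate}
\item[(a)] If $t\step t'$, then $\cost{t',\Theta,\pi}<\cost S$.
\item[(b)] If $\Theta',\pi'$ is obtained from $\Theta,\pi$ by one
  $\step$-step inside one entry, then $\cost{t,\Theta',\pi'}\le\cost S$.
\end{enumerate}
\end{lem}

\begin{proof}
We prove both claims together by induction on $\cost S$. If $S$ is final,
then $t$ has no reduct and $\st t{\Theta'}{\pi'}$ is final too. Otherwise the
next state and the tested terms cost less than $S$, so the induction
hypothesis applies to them. It can even be applied repeatedly, since it says
that the cost does not grow.

\smallskip\noindent\emph{Claim} (b).
The two states have the same weight and the same tested terms, so we compare
their next states. If the transition does not pop the modified entry, these
differ by one step in a stack, and we use hypothesis~(b). If it does, they
have the same stacks, and their heads are $t_0[x:=u]\step^*t_0[x:=u']$
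(by~\eqref{eq:s2}) or $\theta_{\co c}\step^*\theta'_{\co c}$. We then use
hypothesis~(a) zero or more times.

\smallskip\noindent\emph{Claim} (a), \emph{for a step below the root of $t$.}
The two states have the same weight and the same kind of transition. Suppose
that $t$ is $t_0u$, $\cas\theta{t_0}$ or $\lambda x.t_0$ and that the step is
in $t_0$. Then the tested terms are unchanged and the head of the next state
makes one step (by~\eqref{eq:s1} for an abstraction), so hypothesis~(a)
concludes. Otherwise the step is in $u$ or in a branch of $\theta$. The cost
of that tested term decreases strictly by hypothesis~(a), and the cost of the
next state does not increase by hypothesis~(b).

\smallskip\noindent\emph{Claim} (a), \emph{for a step at the root of $t$.}
The rule is not \rul{Fail}, because $S$ is safe. For \rul{AppDai},
\rul{LamDai} and \rul{CaseDai} the new state is final and $S$ is not, so the
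cost drops to~$0$. For the five other rules, let $w$ be the weight of $S$ and
write $\pi=v\cons\pi_1$. Unfolding \eqref{eq:cost} twice gives the following
costs, in the notation of Fig.~\ref{fig:rules}.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l@{\quad}l@{\quad}l@{\quad}l}
  & \text{Before} & \text{After} & \text{where $m$ is}\\ \hline
  \rul{AppLam} & 2w+\cost u+m & m & \cost{t[x:=u],\Theta,\pi}\\
  \rul{LamApp} & 2w+\cost v+m & m & \cost{t,\Theta,\pi}\\
  \rul{CaseCons} & 2w+1+\cost\theta+m & m
     & \cost{\theta_{\co c},\Theta,\pi}\\
  \rul{CaseApp} & 2w+1+\cost\theta+\cost u+m & 2w+\cost\theta+\cost u+m
     & \cost{t,\theta\cons\Theta,u\cons\pi}\\
  \rul{CaseLam} & 2w+1+\cost\theta+m & 2w+\cost\theta+m
     & \cost{t[x:=v],\theta\cons\Theta,\pi_1}
\end{array}
\]
Since $\cost S$ is finite, the decrease is strict in every line.
\end{proof}

The last two lines explain the choice of weight. A commutation exchanges two
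transitions, and after it one of them is performed with a shorter case stack.

\begin{cor}\label{cor:safe}
A safe term $t$ is perfectly normalising, and its reductions have length at
most $\cost t$.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:descent}(a) applied to initial states, every
$\step$-sequence from $t$ has length at most~$\cost t$.
\end{proof}

\section{Reducibility candidates}
\label{sec:cand}

\subsection{Observational equivalence}

The transitions from a safe state $S$ lead to a unique final state. The
\emph{result} $\res S$ is the pair $(\co c,\pi)$ if this state is
$\st{\co c}\varepsilon\pi$, and it is $\dai$ if the head of this state is the
Daimon or a variable. For an unsafe state we put $\res S=\bot$. Consequently:
\begin{quote}
$(*)$\quad a state with a transition has the same result as its next state if
its tested terms are safe, and has result $\bot$ otherwise.
\end{quote}
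We write $t\approx t'$ when $\res\st t\Theta\pi=\res\st{t'}\Theta\pi$ for all
$\Theta$ and $\pi$. This is an equivalence relation, and a term equivalent to
a safe term is safe.

\begin{lem}\label{lem:equiv}
For all terms and case bindings,
\begin{gather}
  t\approx t'\ \Longrightarrow\ tu\approx t'u\ \text{ and }\
     \cas\theta t\approx\cas\theta{t'},\label{eq:cong}\\
  \cas\theta{(t\,u_1\dots u_k)}\approx(\cas\theta t)\,u_1\dots u_k.
     \label{eq:comm}
\end{gather}
If $u$ and $\theta$ are safe, then
\begin{gather}
  (\lambda x.t)\,u\approx t[x:=u],\qquad
  \cas\theta{\co c}\approx\theta_{\co c}\quad(\co c\in\dom\theta),
     \label{eq:beta}\\
  \dai\,u\approx\dai,\qquad\cas\theta\dai\approx\dai,\qquad x\approx\dai.
     \label{eq:dai}
\end{gather}
\end{lem}

\begin{proof}
Run both sides against stacks $\Theta,\pi$ and use $(*)$. In \eqref{eq:cong},
either both results are $\bot$, or one transition leads to $t$ and $t'$
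facing the same stacks. In \eqref{eq:comm}, either $\theta$ or some $u_i$ is
unsafe and both results are $\bot$, or both sides have the result of
$\st t{\theta\cons\Theta}{u_1\cons\cdots\cons u_k\cons\pi}$. In
\eqref{eq:beta}, two transitions lead from the left-hand state to the
right-hand one. In \eqref{eq:dai}, all results are~$\dai$.
\end{proof}

\begin{lem}\label{lem:inj}
A data structure $\co c\,u_1\dots u_k$ is safe if and only if all the $u_i$
are. A safe data structure is not equivalent to $\dai$, nor to any other data
structure.
\end{lem}

\begin{proof}
The first claim follows from $(*)$. When the $u_i$ are safe, $(*)$ also gives
\[
  \res\st{\co c\,u_1\dots u_k}\varepsilon{x\cons\dai^\omega}
  \ =\ (\co c,\ u_1\cons\cdots\cons u_k\cons x\cons\dai^\omega).
\]
This result is not $\dai$. It determines $\co c$ and the list
$u_1,\dots,u_k$, which is what precedes the last entry different from~$\dai$.
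\end{proof}

\subsection{Candidates and their operators}

\begin{defi}
A \emph{candidate} is a set of safe terms that contains $\dai$ and is closed
under~$\approx$. It is a \emph{data candidate} if each of its elements is
equivalent to $\dai$ or to a data structure.
\end{defi}

Both classes are clearly closed under unions and intersections of non-empty
families. For a set $P$ of safe terms, let $\clo P$ be the set of terms
equivalent to $\dai$ or to an element of~$P$. It is a candidate, and a data
candidate if $P$ consists of data structures. In particular $\clo\emptyset$,
the class of $\dai$, is a data candidate included in every candidate.

For candidates $\cA,\cB$ and a data candidate $\cD$, we define
\begin{align*}
  \cA\to\cB\ &=\ \{\,t\mid tu\in\cB\text{ for all }u\in\cA\,\},\\
  \cD\cA\ &=\ \clo{\{\,du\mid d\in\cD\text{ is a data structure and }
     u\in\cA\,\}}.
\end{align*}

\begin{lem}\label{lem:op}
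$\cA\to\cB$ is a candidate and $\cD\cA$ is a data candidate.
\end{lem}

\begin{proof}
The set $\cA\to\cB$ is closed under $\approx$ by \eqref{eq:cong}, and contains
$\dai$ by \eqref{eq:dai}. If $t$ belongs to it, then $t\,\dai\in\cB$ is safe.
The state following $\st{t\,\dai}\varepsilon{\dai^\omega}$ is
$\st t\varepsilon{\dai^\omega}$, so $t$ is safe. The terms $du$ in the
definition of $\cD\cA$ are safe data structures by Lemma~\ref{lem:inj}.
\end{proof}

\begin{lem}\label{lem:app}
Application of data candidates to candidates has the following properties,
where families are non-empty and may be infinite.
\begin{enumerate}
\item[(a)] $\cD\subseteq\cA\to\cD\cA$.
\item[(b)] $\cD\cA$ is monotone, and commutes with unions, in each argument.
\item[(c)] $\bigcap_i(\cD_i\cA_i)\subseteq(\bigcap_i\cD_i)(\bigcap_i\cA_i)$.
\item[(d)] Every element of $\clo{\{\co c\}}\cA_1\dots\cA_k$ is equivalent to
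  $\dai$ or to some $\co c\,u_1\dots u_k$ with $u_j\in\cA_j$ for all $j$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $t\in\cD$ and $u\in\cA$. If $t\approx\dai$ then
$tu\approx\dai\,u\approx\dai$. Otherwise $t\approx d$ for a data structure
$d\in\cD$, and $tu\approx du$. In both cases $tu\in\cD\cA$.

(b) This is immediate from the definition.

(c) Let $t$ belong to the left-hand side. We may assume $t\not\approx\dai$.
For each $i$ we then have $t\approx d_iu_i$, with $d_i\in\cD_i$ a data
structure and $u_i\in\cA_i$. By Lemma~\ref{lem:inj} all the $d_iu_i$ are one
and the same term $du$. Hence $d\in\bigcap_i\cD_i$ and $u\in\bigcap_i\cA_i$.

(d) This follows by induction on $k$, using \eqref{eq:cong} and
$\dai\,u_k\approx\dai$.
\end{proof}

\section{Reducibility model}
\label{sec:model}

\subsection{Interpreting types}

A \emph{valuation} $\rho$ sends ordinary type variables to candidates and data
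type variables to data candidates. We set
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{r@{\ =\ }l@{\qquad\quad}r@{\ =\ }l}
  [\nu]_\rho & \rho(\nu) &
  [T\cap U]_\rho & [T]_\rho\cap[U]_\rho\\ {}
  [\tco c]_\rho & \clo{\{\co c\}} &
  [T\cup U]_\rho & [T]_\rho\cup[U]_\rho\\ {}
  [DT]_\rho & [D]_\rho[T]_\rho &
  [\forall\nu.T]_\rho & \bigcap_{\cA}[T]_{\rho,\nu\mapsto\cA}\\ {}
  [T\to U]_\rho & [T]_\rho\to[U]_\rho &
  [\exists\nu.T]_\rho & \bigcup_{\cA}[T]_{\rho,\nu\mapsto\cA}
\end{array}
\]
where $\cA$ ranges over candidates or over data candidates according to the
kind of $\nu$. By induction on types and Lemma~\ref{lem:op}, every type
denotes a candidate and every data type a data candidate. As usual,
$[T]_\rho$ depends only on the values of $\rho$ on $\tv(T)$, and
$[T\{\nu\leftarrow V\}]_\rho=[T]_{\rho,\nu\mapsto[V]_\rho}$. Note also that
$[\forall\alpha.\alpha]_\rho=\clo\emptyset$.

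\begin{lem}\label{lem:sub}
If $T\sub U$, then $[T]_\rho\subseteq[U]_\rho$ for every $\rho$.
\end{lem}

\begin{proof}
We argue by induction on the derivation, following the three groups of
Fig.~\ref{fig:sub}. Given the facts just noted, the rules of the first group
are laws of set-theoretic union and intersection.

For the second group, $\cA\to\cB$ is antitone in $\cA$ and monotone in $\cB$.
Moreover, a term that maps each $\cA_i$ into $\cB_i$ maps $\bigcap_i\cA_i$
into $\bigcap_i\cB_i$, and $\bigcup_i\cA_i$ into $\bigcup_i\cB_i$.

In the third group, rules (a), (b) and (c) follow from the corresponding
items of Lemma~\ref{lem:app}. For (d), take an element of
$[\tco c_1\vec T]_\rho\cap[\tco c_2\vec U]_\rho$ outside $\clo\emptyset$. By
Lemma~\ref{lem:app}(d) it is equivalent to two safe data structures with
different constructors, which contradicts Lemma~\ref{lem:inj}.
\end{proof}

\subsection{Adequacy}

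As in~\cite{Petit11}, a case binding is interpreted through the function that
it defines. Put $\widehat\theta=\lambda x.\cas\theta x$ with
$x\notin\fv(\theta)$, and $\widehat t=t$ for a term $t$. By \eqref{eq:beta},
\begin{equation}\label{eq:hat}
  \widehat\theta\,s\approx\cas\theta s\qquad\text{for every safe }s.
\end{equation}
A simultaneous substitution $\sigma$ \emph{satisfies} $\Gamma$ at $\rho$ when
$x\sigma\in[T]_\rho$ for all $(x:T)\in\Gamma$.

\begin{prop}\label{prop:adequacy}
If $\Gamma\vdash M:T$ and $\sigma$ satisfies $\Gamma$ at $\rho$, then
$\widehat M\sigma\in[T]_\rho$.
\end{prop}

\begin{proof}
We argue by induction on the derivation, for all $\rho$ and $\sigma$, and omit
$\rho$ when it does not change. Rules $\mathbf{Init}$, $\mathbf{False}$,
$\mathbf{Constr}$, $\mathbf{{\to}elim}$ and $\mathbf{Inter}$ hold by
definition, and $\mathbf{Subs}$ by Lemma~\ref{lem:sub}.

\smallskip\noindent$\mathbf{Union}$.
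The term $x\sigma$ lies in $[T_1]$ or in $[T_2]$, and we use the corresponding
premise.

\smallskip\noindent$\mathbf{Univ}$ and $\mathbf{Exist}$.
Since $\nu\notin\tv(\Gamma)$, the substitution $\sigma$ satisfies $\Gamma$ at
every valuation $\rho,\nu\mapsto\cA$. This settles $\mathbf{Univ}$. For
$\mathbf{Exist}$, choose $\cA$ with $x\sigma\in[T]_{\rho,\nu\mapsto\cA}$. The
premise gives $\widehat M\sigma\in[U]_{\rho,\nu\mapsto\cA}=[U]_\rho$.

\smallskip\noindent$\mathbf{{\to}intro}$.
Let $u\in[T]$, and let $\sigma'$ be $\sigma$ modified to send $x$ to $u$. It
satisfies $\Gamma,x:T$. As $u$ is safe, \eqref{eq:beta} gives
$((\lambda x.t)\sigma)\,u\approx t\sigma'\in[U]$.

\smallskip
In the three remaining cases we write $\phi$ for $\theta\sigma$, so that
$\widehat\theta\sigma=\widehat\phi$. We write $\vec u\in[\vec U]$ to mean
that each term of the list $\vec u$ is in the interpretation of the
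corresponding type.

\smallskip\noindent$\mathbf{case}$.
Let $\vec u\in[\vec U]$. By the first premise $(t\sigma)\,\vec u$ is in $[T]$,
hence safe. By \eqref{eq:comm}, \eqref{eq:hat} and the second premise,
\[
  (\cas\phi{t\sigma})\,\vec u\ \approx\ \cas\phi{((t\sigma)\,\vec u)}
  \ \approx\ \widehat\phi\,((t\sigma)\,\vec u)\ \in\ [T'].
\]

\smallskip\noindent$\mathbf{Cb}_\bot$.
By the premises, every branch of $\phi$ lies in a candidate, so $\phi$ is
safe. If $s\in[\forall\alpha.\alpha]$ then $s\approx\dai$. Therefore
$\widehat\phi\,s\approx\cas\phi s\approx\cas\phi\dai\approx\dai$, and
$\widehat\phi\,s$ lies in every candidate.

\smallskip\noindent$\mathbf{Cb}$.
Again $\phi$ is safe. Let $s\in[\tco c_j\vec U_j]$. If $s\approx\dai$ we
conclude as in the previous case. Otherwise Lemma~\ref{lem:app}(d) gives
$s\approx\co c_j\,\vec u$ with $\vec u\in[\vec U_j]$. By \eqref{eq:hat},
Lemma~\ref{lem:equiv} and the $j$-th premise,
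\[
  \widehat\phi\,s\ \approx\ \cas\phi{(\co c_j\,\vec u)}
  \ \approx\ (\cas\phi{\co c_j})\,\vec u
  \ \approx\ \phi_{\co c_j}\,\vec u\ \in\ [T_j].\qedhere
\]
\end{proof}

\subsection{Consequences of the model}

\begin{thm}\label{thm:main}
If $\Gamma\vdash t:T$, then $t$ is perfectly normalising in \lcm.
\end{thm}

\begin{proof}
Take any valuation $\rho$, for instance the constant one with value
$\clo\emptyset$. By \eqref{eq:dai} variables belong to every candidate, so the
identity substitution satisfies $\Gamma$. By Proposition~\ref{prop:adequacy},
$t$ lies in $[T]_\rho$ and is therefore safe. Corollary~\ref{cor:safe}
concludes.
\end{proof}

Petit also deduces from her model that programs of a data type compute data
of the expected shape. This is not needed for the theorem, but our model
yields it as well.

\begin{prop}
If $t\in[\tco c\,T_1\dots T_k]_\rho$ is closed and does not contain $\dai$,
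then $t\to^*\co c\,u_1\dots u_k$ with $u_j\in[T_j]_\rho$ for all $j$.
\end{prop}

\begin{proof}
The run from $\st t\varepsilon{\co c\cons\co c\cons\cdots}$ meets only closed
terms without $\dai$, so its result is not $\dai$. By Lemma~\ref{lem:app}(d),
$t\approx\co c\,u_1\dots u_k$ with $u_j\in[T_j]_\rho$.

Let $\Omega$ be the unsafe term $\cas\emptyset{\co c}$, and let
$\pi_0=\Omega\cons\dai^\omega$. The state $\st t\varepsilon{\pi_0}$ is safe,
and its run ends in
$\st{\co c}\varepsilon{u_1\cons\cdots\cons u_k\cons\pi_0}$. This run pushes
only safe terms, so it never pops $\Omega$. Each of its states can thus be
read as a term:
\[
  \st s{\theta_1\cons\cdots\cons\theta_m}{v_1\cons\cdots\cons v_l\cons\pi_0}
  \quad\text{is read as}\quad
  (\cas{\theta_m}{\cdots\cas{\theta_1}s})\,v_1\dots v_l.
\]
The four transitions become, in order: $m$ steps of \rul{CaseApp}; an
equality; $m$ steps of \rul{CaseLam} followed by \rul{AppLam}; one step of
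\rul{CaseCons}. The first state reads $t$ and the last one
$\co c\,u_1\dots u_k$.
\end{proof}

The $u_j$ are again closed and without $\dai$, so the proposition can be
iterated. With Proposition~\ref{prop:adequacy}, it shows that a closed
Daimon-free term whose type is built from type constants and application
alone reduces to the corresponding tree of constructors.

\section*{Conclusion}

The rewriting content of the theorem is concentrated in
Lemma~\ref{lem:descent}, which does not mention types. Once it is proved, the
type system is validated by equational reasoning. The lemma also shows where
case composition goes wrong. That rule turns $\cas\phi{\cas\theta t}$ into a
case construct with new branches $\cas\phi{\theta_{\co c}}$. The machine must
test all of them, and nothing in the original run bounds the cost of these
tests.

\paragraph*{Related works.}
The theorem and the type system are due to Petit~\cite{Petit11}, and we know
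of no other argument for the theorem than hers. We keep the general shape of
her interpretation: two classes of candidates, the Daimon as their common
element, and the reading of $\theta$ as $\lambda x.\cas\theta x$. Doing
without commutation normal forms also avoids a delicate point. Section~4.1
of~\cite{Petit11} states that a non-commutation step between two terms yields
a reduction between their commutation normal forms. This needs amending for
\rul{AppDai}: we have
$\cas\emptyset{(\dai\,\co c)}\to\cas\emptyset\dai$, yet
$(\cas\emptyset\dai)\,\co c$ reduces only to $\dai\,\co c$ and $\dai$.

The view of the calculus as a Krivine machine~\cite{Krivine} with two
independent stacks is also Petit's. She uses it in~\cite{Petit12} to build
continuation models of the untyped calculus. Infinite argument stacks are
familiar from extensional continuation semantics~\cite{SR}.

Bounding reductions by a decreasing integer goes back to Gandy~\cite{Gandy}
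and de Vrijer~\cite{Vrijer}. Safety is a machine form of the inductive
characterisation of strongly normalising terms by van Raamsdonk and
Severi~\cite{RS}. The closest precedent for Part~\ref{sec:machine} is
Heijltjes's strong normalisation proof for the Functional Machine
Calculus~\cite[Section~9]{Heijltjes}. There too, arguments are evaluated as
well as pushed, and a reducibility argument is combined with a measure on
runs. That measure decreases strictly under beta-reduction, while a second
group of rules is only shown not to increase it and terminates for a separate
reason. Our weight gives a strict decrease for all the rules of \lcm\ at
once.

The link between stability under union and closure under an observational
preorder was established by Riba~\cite{Riba}, whose criterion is the one used
in~\cite{Petit11}. Here closure under an observational equivalence is taken
as the definition of candidates, so no criterion has to be checked.

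\paragraph*{Future works.}
Our candidates form a complete lattice under plain unions and intersections.
This should be a convenient setting for the recursive data types proposed at
the end of~\cite{Petit11}.

\begin{thebibliography}{99}

\bibitem{AMR}
A.~Arbiser, A.~Miquel and A.~R\'ios.
The lambda-calculus with constructors: syntax, confluence and separation.
\emph{Journal of Functional Programming}, 19(5):581--631, 2009.

\bibitem{Gandy}
R.~O. Gandy.
Proofs of strong normalization.
In \emph{To H.~B. Curry: Essays on Combinatory Logic, Lambda Calculus and
Formalism}. Academic Press, 1980.

\bibitem{GLT}
J.-Y. Girard, Y.~Lafont and P.~Taylor.
\emph{Proofs and Types}. Cambridge University Press, 1989.

\bibitem{Heijltjes}
W.~Heijltjes.
The Functional Machine Calculus III: Control.
arXiv:2510.07851, 2025.

\bibitem{Krivine}
J.-L. Krivine.
A call-by-name lambda-calculus machine.
\emph{Higher-Order and Symbolic Computation}, 20(3):199--207, 2007.

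\bibitem{Petit11}
B.~Petit.
Semantics of typed lambda-calculus with constructors.
\emph{Logical Methods in Computer Science}, 7(1:2):1--24, 2011.
arXiv:1009.3429.

\bibitem{Petit12}
B.~Petit.
Continuation models for the lambda calculus with constructors.
In \emph{MFPS XXVIII}, Electronic Notes in Theoretical Computer Science 286,
2012.

\bibitem{RS}
F.~van Raamsdonk and P.~Severi.
On normalisation. Technical report, CWI, 1995.

\bibitem{Riba}
C.~Riba.
On the stability by union of reducibility candidates.
In \emph{Foundations of Software Science and Computational Structures}.
Springer, 2007.

\bibitem{SR}
T.~Streicher and B.~Reus.
Classical logic, continuation semantics and abstract machines.
\emph{Journal of Functional Programming}, 8(6):543--572, 1998.

\bibitem{Vrijer}
R.~de Vrijer.
Exactly estimating functionals and strong normalization.
\emph{Indagationes Mathematicae (Proceedings)}, 90:479--493, 1987.

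\end{thebibliography}

\end{document}
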